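\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hD}{\sqrt{-\Delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wQ}{\widehat{Q}}

\begin{document}

\title[Short Proofs for Traveling Half-Waves]{Short Proofs of the Speed Limit for Solitary Waves and of the Failure of Small Data Scattering for Half-Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellazzini, Georgiev, Lenzmann and Visciglia proved two theorems about the focusing half-wave equation
$$
i\partial_t u=\hD\,u-|u|^{p-1}u \quad\text{in } \R\times\R^d .
$$
The first excludes traveling solitary waves of finite energy with speed $|v|>1$, and with speed $|v|=1$ if $d=1$. The second states that small data in $H^{1/2}(\R^d)$ need not scatter. We give short proofs of both, for all energy-subcritical powers and with no distinction between dimensions. The first proof covers all $|v|\geq 1$ at once. Beyond basic facts on $L^p$ spaces and the Fourier transform, only the theorems of Sobolev and Rellich are used. An appendix treats the energy-critical power.
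\end{abstract}

\maketitle

\section{Introduction and Main Results}

The subject of this note is the focusing half-wave equation
\begin{equation}\tag{HW}\label{HW}
i\partial_t u=\hD\,u-|u|^{p-1}u,\qquad (t,x)\in\R\times\R^d,
\end{equation}
in its energy space $H^{1/2}(\R^d)$. Except in Subsection \ref{sub:crit} and the appendix, the power is energy-subcritical:
$$
1<p<p_*,\qquad p_*=\infty \ \text{ if } d=1,\qquad p_*=\frac{d+1}{d-1}\ \text{ if } d\geq2 .
$$
A \emph{traveling solitary wave} with velocity $v\in\R^d$ and frequency $\omega\in\R$ is a solution $u(t,x)=e^{i\omega t}Q(x-vt)$ with $Q\in H^{1/2}(\R^d)$. Such a function belongs to $C^0(\R;H^{1/2})\cap C^1(\R;H^{-1/2})$, and it solves \eqref{HW} exactly when
\begin{equation}\label{eq:Q}
\hD\,Q+iv\cdot\nabla Q+\omega Q=|Q|^{p-1}Q\quad\text{in } H^{-1/2}(\R^d).
\end{equation}
Waves with $|v|<1$ were constructed in \cite{FJL} for the boson star equation and in \cite{KLR} for $d=1$, $p=3$. For general $d$ and $p$, Bellazzini, Georgiev, Lenzmann and Visciglia \cite{BGLV} obtained two main results.
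\begin{itemize}
\item A non-trivial profile $Q$ obeys the speed limit set by the linear equation.
\item There are profiles of arbitrarily small norm, and so small data scattering fails.
\end{itemize}
Our purpose is to prove both by shorter and more elementary arguments. No result of \cite{BGLV} is assumed. All references to that paper are to its arXiv version of August 2018.

\subsection{The Speed Limit}
The following statement contains \cite[Theorem 1.1]{BGLV}.

\begin{thm}\label{thm:fast}
Let $d\geq1$, $1<p<p_*$, $\omega\in\R$ and $|v|\geq1$. Then the only solution $Q\in H^{1/2}(\R^d)$ of \eqref{eq:Q} is $Q\equiv0$.
\end{thm}

\begin{remark}
The case $|v|=1$, $d\geq2$ is conjectured in \cite[Remark 1.2]{BGLV}. It comes for free here. We claim no priority for it, since later work such as \cite{BLSS} quotes the journal version for the whole range $|v|\geq1$.
\end{remark}

We keep one idea from \cite{BGLV}, whose authors relate it to Weidmann's proof of the virial theorem \cite{Weid}: a virial identity can be derived without any decay of $Q$ by testing the equation with $e^{ihx_1}Q$. The simplification lies in what follows that identity. To reach $|v|=1$, the proof in \cite{BGLV} examines equality in the Cauchy--Schwarz inequality and splits into cases. One case is an ordinary differential equation, handled with a Moser--Trudinger inequality. Another rests on a criterion of Brezis \cite{Brezis}. The earlier proof for $d=1$, $p=4$ in \cite{BGV} needs pointwise decay of $Q$. We observe instead that, for all $d$ and all $|v|\geq1$, the identity has a nonnegative weight which forces $(\hD+iv\cdot\nabla)Q=0$. Then $|Q|$ takes at most two values, and the triangle inequality in $L^1$ finishes the proof.

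\subsection{Small Solutions That Do Not Scatter}
The second result is \cite[Theorem 1.2]{BGLV}.

\begin{thm}\label{thm:scat}
Let $d\geq1$, $1<p<p_*$ and $\eps>0$. Then \eqref{HW} has a solution $u\in C^0(\R;H^{1/2}(\R^d))$ with $0<\|u(t)\|_{H^{1/2}}<\eps$ for all $t$, such that for no $\phi\in H^{1/2}(\R^d)$ does
$$
\|u(t)-e^{-it\hD}\phi\|_{H^{1/2}}
$$
tend to $0$ as $t\to+\infty$ or as $t\to-\infty$.
\end{thm}

As in \cite{KLR,BGV,BGLV}, the solution is a traveling wave with $|v|$ close to $1$. In \cite{BGLV} its profile optimizes a Gagliardo--Nirenberg inequality and is found by concentration-compactness. Its size is computed from a Pohozaev identity, which is justified by kernel bounds and pointwise decay of $Q$ and $\nabla Q$. Scattering is excluded by one argument for $d=1$, and by dispersive estimates and the Mikhlin--H\"ormander theorem for $d\geq2$. We replace these three steps as follows.
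\begin{itemize}
\item We do not look for an optimizer. A minimizing sequence for a Sobolev quotient almost solves the equation, as one sees by expanding a square. So any nonzero weak limit will do.
\item The norm of this limit is bounded by the infimum, which a single test function shows to be small. No Pohozaev identity is needed, and hence no regularity or decay.
\item No nonzero traveling wave scatters, because an orbit of a unitary group can only converge if it is constant.
\end{itemize}

Several ingredients are borrowed. The quotient is the one in \cite{BLSS}, where, following Himmelsbach, it is minimized with the lemmas of Lieb and of Brezis--Lieb. Translating to get a nonzero weak limit goes back to Lieb \cite{Lieb}, and taking weak limits of approximate solutions is standard \cite{Willem}. The auxiliary function $w_n$ below is one step of the nonlinear power method \cite{Boyd}. The choice $\omega=1-|v|$ is made in \cite{BGV} for $d=1$, $p=4$. Our test function is Knapp's example from Fourier restriction theory; see \cite{BIK} for an anisotropic test function in a related model. The group argument is the usual intertwining argument for wave operators.

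\begin{remark}
For $d\geq2$ our rate of smallness differs from the one in \cite[Lemmas 3.1 and 3.2]{BGLV}, which is too strong; see Remark \ref{rem:rate}. A correction \cite{BGLVc} to that paper has been published. We have not been able to consult it or the journal version, and we claim no priority for the test function or the rate.
\end{remark}

\subsection{The Critical Power}\label{sub:crit}
After a change in one step, the same proof gives \cite[Theorem 1.3]{BGLV}.

\begin{thm}\label{thm:crit}
For $d\geq2$ and $p=p_*$, Theorem \ref{thm:scat} holds with $\dot H^{1/2}$ in place of $H^{1/2}$.
\end{thm}

\section{No Solitary Waves with $|v|\geq1$}

We use the unitary Fourier transform and the norm $\|u\|_{H^{1/2}}^2=\int(1+|\xi|)|\widehat u|^2\,d\xi$. We write $(f,g)=\int\overline f g\,dx$, and use the same notation for the pairing between $H^{1/2}$ and $H^{-1/2}$. By Sobolev's inequality, $H^{1/2}\subset L^{p+1}$ and $L^{(p+1)/p}\subset H^{-1/2}$.

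Theorem \ref{thm:fast} is the combination of the next two lemmas.

\begin{lem}\label{lem:split}
If $|v|\geq1$ and $Q\in H^{1/2}(\R^d)$ solves \eqref{eq:Q}, then $(|Q|^{p-1}-\omega)Q=0$ almost everywhere.
\end{lem}

\begin{proof}
Rotate so that $v=|v|e_1$. The equation reads $AQ=VQ$, where $A$ has the symbol $a(\xi)=|\xi|-|v|\xi_1$ and $V=|Q|^{p-1}-\omega$ is real. For $h>0$ we have $e^{\pm ihx_1}Q\in H^{1/2}$ and
$$
(AQ,e^{-ihx_1}Q)=\int e^{-ihx_1}V|Q|^2\,dx=(e^{ihx_1}Q,AQ).
$$
Subtract the two outer terms, apply Plancherel's theorem and divide by $h$:
$$
\int\frac{a(\xi)-a(\xi+he_1)}{h}\;\overline{\wQ(\xi)}\,\wQ(\xi+he_1)\,d\xi=0 .
$$
The quotient is bounded by $|v|+1$, and $\wQ(\cdot+he_1)\to\wQ$ in $L^2$ as $h\to0$. Dominated convergence gives
\begin{equation}\label{eq:virial}
\int\Big(|v|-\frac{\xi_1}{|\xi|}\Big)|\wQ(\xi)|^2\,d\xi=0 .
\end{equation}
The weight is nonnegative. It vanishes only if $|v|=1$ and $\xi_1=|\xi|$, and then $a(\xi)=0$. Hence $a\wQ=0$ almost everywhere, that is, $VQ=AQ=0$.
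\end{proof}

\begin{lem}\label{lem:two}
If $Q\in H^{1/2}(\R^d)$ and $|Q|\in\{0,c\}$ almost everywhere for some $c>0$, then $Q\equiv0$.
\end{lem}

\begin{proof}
Put $\rho=|Q|^2\in L^1$. Since $|Q|$ takes only the values $0$ and $c$, we have $|\rho(x)-\rho(x')|\leq|Q(x)-Q(x')|^2$. For $y\in\R^d$ and $n\geq1$, the triangle inequality and Plancherel's theorem give
$$
\|\rho(\cdot+y)-\rho\|_{L^1}\leq n\,\|\rho(\cdot+\tfrac yn)-\rho\|_{L^1}\leq\int n\,|e^{iy\cdot\xi/n}-1|^2\,|\wQ(\xi)|^2\,d\xi .
$$
The last integrand is at most $2|y||\xi||\wQ|^2\in L^1$ and tends to $0$ pointwise as $n\to\infty$. Thus $\rho$ is invariant under all translations. Being integrable, it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
By Lemma \ref{lem:split}, $|Q|^{p-1}=\omega$ almost everywhere on $\{Q\neq0\}$. If $\omega\leq0$, this set is null. If $\omega>0$, apply Lemma \ref{lem:two} with $c=\omega^{1/(p-1)}$.
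\end{proof}

\begin{remark}
Lemma \ref{lem:two} is a known fact \cite{Brezis}. Its proof above is the classical argument that a function whose $L^1$ modulus of continuity is $o(|y|)$ must be constant.
\end{remark}

\begin{remark}
The proof of Lemma \ref{lem:split} works for any real $V$ with $VQ\in L^2+L^{(p+1)/p}$, for example for the Hartree potential of the boson star equation. If $\hD$ is replaced by $\sqrt{-\Delta+m^2}$, the weight in \eqref{eq:virial} becomes $|v|-\xi_1/\sqrt{|\xi|^2+m^2}$. For $|v|\geq1$ this is positive almost everywhere, so that $Q\equiv0$, unless $m=0$ and $d=|v|=1$.
\end{remark}

\section{Small Traveling Solitary Waves}\label{sec:small}

\subsection{Preliminaries}
Let $0<\delta<1$ and choose
$$
v=(1-\delta)e_1,\qquad\omega=\delta .
$$
Then \eqref{eq:Q} reads $LQ=|Q|^{p-1}Q$, where $L$ has the symbol
\begin{equation}\label{eq:symbol}
\ell(\xi)=|\xi|-v\cdot\xi+\omega=(1-\delta)(|\xi|-\xi_1)+\delta(1+|\xi|).
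\end{equation}
Since $\delta(1+|\xi|)\leq\ell(\xi)\leq2(1+|\xi|)$, the operator $L:H^{1/2}\to H^{-1/2}$ is an isomorphism, and $\|u\|_L^2=(u,Lu)$ defines an equivalent Hilbert norm on $H^{1/2}$ with
\begin{equation}\label{eq:coercive}
\delta\|u\|_{H^{1/2}}^2\leq\|u\|_L^2 .
\end{equation}
By Sobolev's inequality,
$$
S=\inf_{u\in H^{1/2}\setminus\{0\}}\frac{\|u\|_L^2}{\|u\|_{L^{p+1}}^2}>0 .
$$

\begin{prop}\label{prop:exist}
The equation $LQ=|Q|^{p-1}Q$ has a solution $Q\in H^{1/2}(\R^d)\setminus\{0\}$ with $\|Q\|_L^2\leq S^{\frac{p+1}{p-1}}$.
\end{prop}

\begin{proof}
Take $u_n$ with $\|u_n\|_{L^{p+1}}=1$ and $\|u_n\|_L^2\to S$. This sequence is bounded in $H^{1/2}$.

\emph{Step 1: A nonzero weak limit.} Let $P$ be the Fourier projection onto $\{|\xi|\leq R\}$. Since $p<p_*$, the number $s=\frac d2-\frac d{p+1}$ lies in $(0,\frac12)$. By the embedding $\dot H^s\subset L^{p+1}$, we can fix $R$ so large that, for all $n$,
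$$
\|u_n-Pu_n\|_{L^{p+1}}\leq CR^{s-1/2}\|u_n\|_{H^{1/2}}\leq\tfrac12 .
$$
Then
$$
2^{-(p+1)}\leq\|Pu_n\|_{L^{p+1}}^{p+1}\leq\|Pu_n\|_{L^\infty}^{p-1}\|u_n\|_{L^2}^2 .
$$
After translating each $u_n$, we therefore have $|Pu_n(0)|\geq c>0$ for all $n$. Pass to a subsequence with $u_n\rightharpoonup u$ in $H^{1/2}$. Then $\|u\|_L^2\leq S$. Moreover $u\neq0$, because $f\mapsto Pf(0)$ is a bounded linear functional on $L^2$.

\emph{Step 2: The equation.} Let $w_n=L^{-1}(|u_n|^{p-1}u_n)$. Then $(u_n,Lw_n)=1$, and H\"older's inequality gives
$$
\|w_n\|_L^2=(w_n,|u_n|^{p-1}u_n)\leq\|w_n\|_{L^{p+1}}\leq S^{-1/2}\|w_n\|_L .
$$
Thus $\|w_n\|_L^2\leq1/S$, and
$$
\|u_n-Sw_n\|_L^2=\|u_n\|_L^2-2S+S^2\|w_n\|_L^2\leq\|u_n\|_L^2-S\to0 .
$$
This says that $Lu_n-S|u_n|^{p-1}u_n\to0$ in $H^{-1/2}$. By Rellich's theorem, $u_n\to u$ in $L^2_{\rm loc}$, and hence in $L^p_{\rm loc}$ by the bound in $L^{p+1}$. Passing to the limit in the sense of distributions, we get $Lu=S|u|^{p-1}u$. Now take $Q=S^{1/(p-1)}u$.
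\end{proof}

\begin{lem}\label{lem:knapp}
We have $S\leq C\delta^{\,1-\frac{(d-1)(p-1)}{2(p+1)}}$, where $C$ depends only on $d$ and $p$.
\end{lem}

\begin{proof}
Write $x=(x_1,x')$ and $\xi=(\xi_1,\xi')$, the primed variables being absent if $d=1$. Fix a Schwartz function $g\neq0$ with $\widehat g$ supported in $\{1\leq\xi_1\leq2,\ |\xi'|\leq1\}$, and let $g_\delta(x)=g(x_1,\sqrt\delta\,x')$. On the support of $\widehat{g_\delta}$ we have $1\leq\xi_1\leq2$ and $|\xi'|^2\leq\delta$, so that
$$
\ell(\xi)=\frac{|\xi'|^2}{|\xi|+\xi_1}+\delta(1+\xi_1)\leq4\delta .
$$
Hence $S\leq4\delta\,\|g_\delta\|_{L^2}^2/\|g_\delta\|_{L^{p+1}}^2$. It remains to insert $\|g_\delta\|_{L^r}^2=\delta^{-(d-1)/r}\|g\|_{L^r}^2$ for $r=2$ and $r=p+1$.
\end{proof}

\begin{prop}\label{prop:noscat}
Let $u(t,x)=e^{i\omega t}Q(x-vt)$ be a traveling solitary wave. If $\|u(t)-e^{-it\hD}\phi\|_{H^{1/2}}\to0$ for some $\phi\in H^{1/2}(\R^d)$ as $t\to+\infty$ or as $t\to-\infty$, then $Q\equiv0$.
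\end{prop}

\begin{proof}
With $L=\hD+iv\cdot\nabla+\omega$ we have $e^{it\hD}u(t)=e^{itL}Q$. All these groups are unitary on $H^{1/2}$. So the hypothesis means that $e^{itL}Q\to\phi$, and for each fixed $\tau\in\R$,
$$
\|e^{i\tau L}Q-Q\|_{H^{1/2}}=\|e^{i(t+\tau)L}Q-e^{itL}Q\|_{H^{1/2}}\to0 .
$$
The left side does not depend on $t$, so $e^{i\tau L}Q=Q$ for all $\tau$. Differentiating at $\tau=0$ in $H^{-1/2}$ gives $0=LQ=|Q|^{p-1}Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:scat}}
Let $Q$ be given by Proposition \ref{prop:exist}, and let $u(t,x)=e^{i\omega t}Q(x-vt)$. By \eqref{eq:coercive} and Lemma \ref{lem:knapp},
\begin{equation}\label{eq:small}
0<\|u(t)\|_{H^{1/2}}^2=\|Q\|_{H^{1/2}}^2\leq\delta^{-1}S^{\frac{p+1}{p-1}}\leq C\delta^{\frac2{p-1}-\frac{d-1}2}.
\end{equation}
The last exponent is positive because $(d-1)(p-1)<2$. So the right side is less than $\eps^2$ for small $\delta$. By Proposition \ref{prop:noscat}, $u$ scatters in neither time direction. \qed

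\begin{remark}\label{rem:rate}
This remark is not used in the proofs. Let $T_v(u)=\int(|\xi|-v\cdot\xi)|\widehat u|^2\,d\xi$, and let $\mathbf C_v$ be the best constant in
$$
\|u\|_{L^{p+1}}^{p+1}\leq\mathbf C_v\,T_v(u)^{\frac{d(p-1)}2}\|u\|_{L^2}^{p+1-d(p-1)} .
$$
According to \cite[Lemma 3.1]{BGLV}, $\mathbf C_v$ is of order $\delta^{-d(p-1)/2}$. The true order is $\delta^{-(d+1)(p-1)/4}$, which agrees with this only for $d=1$. Indeed, the lower bound follows by inserting $g_\delta$. For the upper bound, the Cauchy--Schwarz inequality gives $|\xi|\geq(1-\frac\delta2)|\xi_1|+\frac12\sqrt\delta\,|\xi'|$. So $|\xi|-v\cdot\xi\geq\frac\delta2|\eta|$ when $\xi=(\eta_1,\sqrt\delta\,\eta')$. Now write $u(x)=f(x_1,\sqrt\delta\,x')$ and apply to $f$ the inequality with $v=0$.
\end{remark}

\appendix

\section{The Critical Power}

We prove Theorem \ref{thm:crit}. Let $d\geq2$ and $p+1=\frac{2d}{d-1}$. We repeat Section \ref{sec:small} with $v=(1-\delta)e_1$ and $\omega=0$, and with $\dot H^{\pm1/2}$ in place of $H^{\pm1/2}$. Now $\delta|\xi|\leq\ell(\xi)\leq2|\xi|$, and $S>0$ by the embedding $\dot H^{1/2}\subset L^{p+1}$.

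Only Step 1 of Proposition \ref{prop:exist} has to be changed. The maps
$$
u\mapsto u^{\lambda,y}=\lambda^{\frac{d-1}2}u(\lambda\,\cdot+y),\qquad\lambda>0,\ y\in\R^d,
$$
preserve both $\|u\|_L$ and $\|u\|_{L^{p+1}}$. We use the refined Sobolev inequality of G\'erard, Meyer and Oru \cite{GMO}, in the form of \cite[Theorem 1.43]{BCD}: there are a Schwartz function $\theta$ and a constant $C$ such that
$$
\|u\|_{L^{p+1}}^{p+1}\leq C\,\|u\|_{\dot H^{1/2}}^2\,\sup_{\lambda,y}|(\theta,u^{\lambda,y})|^{p-1}\qquad\text{for all }u\in\dot H^{1/2}(\R^d).
$$
After translating and rescaling each $u_n$, we may thus assume $|(\theta,u_n)|\geq c>0$. A subsequence then has a nonzero weak limit in $\dot H^{1/2}$.

Step 2, Lemma \ref{lem:knapp} and Proposition \ref{prop:noscat} apply unchanged. Rellich's theorem is still available because $\dot H^{1/2}\subset H^{1/2}_{\rm loc}$. We obtain a solution $u(t,x)=Q(x-vt)$ that scatters in neither time direction. Since $\frac2{p-1}=d-1$, the bound \eqref{eq:small} becomes
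$$
0<\|u(t)\|_{\dot H^{1/2}}^2\leq C\delta^{\frac{d-1}2},
$$
and the right side tends to $0$ with $\delta$. \qed

\end{document}
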